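\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib,setspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tl}{\widetilde{\lambda}}
\allowdisplaybreaks

\begin{document}

\title{Staggered Adoption DiD Designs without Treatment Dates or Parallel Trends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Anticipation of a treatment and a violation of Parallel Trends are usually regarded as observationally equivalent. This paper shows that a short panel of outcomes can separate them, and can identify the path of average treatment effects without any data on treatment and without a comparison group. The reason is that each unit switches only once, which restricts the second and third moments of outcome changes. The result allows for unrestricted time effects, interactive fixed effects on which units select their adoption dates, heterogeneous dynamic effects, and shocks with finite memory. With additive fixed effects and treatment effects that eventually settle, the solution has a closed form, and our condition on the spread of adoption dates cannot be weakened. With independent shocks, we also identify the distribution of true adoption dates and the Average Treatment Effect of true switchers. We give root-$n$ consistent estimators and confidence sets that remain valid when identification fails, and we determine the minimax rate for small effects in the additive model.
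\end{abstract}

\onehalfspacing

\section{Introduction}

Staggered adoption Difference-in-Differences (DiD) designs evaluate a policy by comparing units that have switched to treatment with units that have not yet done so. Modern estimators allow effects to differ across units and over time \citep{CH2020,CSA2021}, but they take two things for granted. The researcher must know when each unit switches, and the units being compared must satisfy Parallel Trends (PT).

The first requirement fails when dates are misrecorded or when units act before the official date. \citet{AGL2025} show that the usual estimators are then biased. They recover the Average Treatment Effect (ATE) of true switchers when the contaminated periods are known, PT holds for both potential outcomes, and effects are unrelated to who switches early. They also point to the main obstacle: a gap that opens before the recorded date may reflect early switching or a failure of PT. Their decision rule stops once PT is rejected, which happens for two of the three cohorts in their application. The two explanations are widely regarded as observationally equivalent \citep{MR2015}. Accordingly, the joint analysis of \citet{F2026} delivers bounds that depend on sensitivity parameters chosen by the researcher.

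This paper shows that the equivalence breaks down in standard panel models once we look beyond mean outcomes. A unit whose outcome jumps because it switches at one date cannot switch again at another. Let $X_t$ be a unit's outcome change in period $t$, and let $\mu_t$ be the change in the average treatment effect. In the simplest case, for dates $k,s,t$ that are far enough apart,
\begin{equation}\label{eq:intro}
\mathrm{Cov}(X_s,X_t)=-\mu_s\mu_t,\qquad
\E\Big[\prod_{j\in\{k,s,t\}}(X_j-\E X_j)\Big]=2\mu_k\mu_s\mu_t .
\end{equation}
These are the familiar moments of a multinomial vector, but they hold however the size of the effect varies with the adoption date. The untreated trend enters neither expression. Their ratio therefore gives $\mu_k$ without a comparison group and without information on who is treated.

Our first and main contribution, Theorem \ref{thm:main}, turns this observation into a general identification result. Untreated outcomes follow an interactive fixed effects model with unknown factors and unrestricted time effects. Adoption dates and treatment effects may depend arbitrarily on each other and on the loadings, so that PT need not hold across recorded cohorts or across true ones. Treatment effects are unrestricted during a transition of bounded length. Afterwards they either settle at a unit-specific level, or keep evolving because treated outcomes follow a factor model of their own. If true adoption is sufficiently spread over time, the distribution of outcomes identifies the average effects: in all periods in the first case, and while enough units have yet to switch in the second.

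As a second contribution, we determine how far the argument reaches. In the additive model with settling effects, identification is guaranteed if and only if the average effect moves at three sufficiently distant dates. With independent shocks, the joint distribution of true dates and effects is identified, and hence so is the ATE of true switchers. We also give two results that leave serial correlation unrestricted. One of them is a necessary and sufficient condition that covers the one-period anticipation design of \citet{AGL2025}.

As a third contribution, we provide inference. The effects can be estimated at rate $n^{-1/2}$, and a confidence set with a $\chi^2_1$ critical value is uniformly valid whether or not they are identified. In the additive model, effects of size $\gamma$ can be estimated at rate $1/(\gamma\sqrt n)$ when $\gamma$ is large relative to $n^{-1/6}$. This rate is optimal, and below the threshold not even the sign can be learned. The confidence set yields a test for anticipation that does not assume PT, and a test of PT that allows for anticipation.

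These results do not nest those of \citet{AGL2025}, who need only cell means. We require panel data, dispersion in the true dates, and idiosyncratic shocks that are unrelated to adoption. The paper is theoretical and contains no simulations or application.

The paper relates to three strands of the literature. The first studies DiD under misclassification or anticipation, using bounds \citep{DK2022,G2021,F2026} or exclusion restrictions \citep{NN2025}. The second relaxes PT through bounds \citep{RR2023}, factor models \citep{CK2023}, latent types \citep{AK2026,I2026} or higher moments \citep{KSK2023}. This work observes treatment, and we borrow its quasi-differencing device, which goes back to \citet{HNR1988}. The third strand concerns latent variables. Unobserved event dates have been handled by parametric mixtures \citep{BT1988,JW1993}, and \citet{DL2011} identify the effect of an unobserved binary variable in a cross section with symmetric errors. Our use of separated blocks of data follows the logic of \citet{AMR2009} and \citet{HS2012}. Describing a union of subspaces by products of linear forms is the idea behind \citet{VMS2005}. Finally, \citet{GLL2022} recover a signal from noise of unknown distribution up to a translation. In our problem that translation is the untreated trend, which is the quantity to be determined. To our knowledge, no earlier result point identifies treatment effects in a fixed effects panel when both the adoption dates and the untreated trend are unknown.

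Section \ref{sec:setup} presents the model and Section \ref{sec:id} the identification results. Section \ref{sec:est} treats estimation, Section \ref{sec:test} the specification tests, and Section \ref{sec:con} concludes. The proofs are collected in the Appendix.

\section{Setup}\label{sec:setup}

We observe $n$ independent copies of an outcome path $Y=(Y_0,\ldots,Y_T)$, with $T$ fixed. The population may be a single recorded adoption cohort. All parameters below are then specific to that cohort, and nothing ties them to any other cohort. Apart from this choice, recorded treatment data play no role.

Each unit has a true adoption date $\tau\in\{1,\ldots,T,\infty\}$, the first period in which it receives the treatment or reacts to it. This date is unobserved and may precede or follow the recorded one. With $D_t^*:=\mathbb{I}\{t\ge\tau\}$, the observation rule is
\[
Y_t=Y_t(0)+\xi_t,\qquad \xi_t:=D_t^*\big(Y_t(1)-Y_t(0)\big),
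\]
where $Y_t(1)$ may depend on $\tau$. We write
\[
X_t:=Y_t-Y_{t-1},\qquad \eta_t:=\xi_t-\xi_{t-1},\qquad \mu_t:=\E[\eta_t],\qquad \delta_t:=\E[\xi_t]=\sum_{s\le t}\mu_s .
\]
Before the recorded date, $\delta_t$ is the cohort's average anticipation effect. From that date on, it is the cohort's average treatment effect. The untreated mean trend is $\E X_t-\mu_t$, so identifying $\mu$ also identifies any violation of PT relative to an untreated cohort.

Let $r$, $L$ and $q$ be nonnegative integers.

\begin{assumption}[Untreated Outcomes]\label{A1}
There are constants $b_t\in\R$, $f_t\in\R^r$ and random loadings $\lambda\in\R^r$ such that, for each $t\in\{1,\ldots,T\}$:
\[
Y_t(0)-Y_{t-1}(0)=b_t+f_t'\lambda+e_t .
\]
\end{assumption}

\begin{assumption}[Treated Outcomes]\label{A2}
There are constants $\widetilde b_t\in\R$, $\widetilde f_t\in\R^r$ and random loadings $\tl\in\R^r$ such that, whenever $t>\tau+L$:
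\[
X_t=\widetilde b_t+\widetilde f_t'\tl+e_t .
\]
\end{assumption}

\begin{assumption}[Shocks]\label{A3}
Let $H:=(\tau,\lambda,\tl,\eta_1,\ldots,\eta_T)$. Conditional on $H$, the shocks have mean zero, and $(e_1,\ldots,e_t)$ is independent of $(e_{t+q+1},\ldots,e_T)$ for each $t$. The vectors $\lambda,\tl,\eta,e$ have finite third moments.
\end{assumption}

Assumption \ref{A1} is stated in differences and so includes an arbitrary unit fixed effect. The case $r=0$ is the additive two-way model, in which trends are parallel across true dates within the population. For $r\ge1$ they need not be, since the components of $H$ may depend on each other in any way.

Assumption \ref{A2} leaves effects free in periods $\tau,\ldots,\tau+L$. We say that effects \emph{settle} if $(\widetilde b,\widetilde f,\tl)=(b,f,\lambda)$, so that each unit's effect is constant from $\tau+L$ on. Otherwise they may keep changing. For $r=L=0$, Assumptions \ref{A1} and \ref{A2} are a unit-level version of PT for both potential outcomes.

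Assumption \ref{A3} allows the distribution of shocks to be unknown, to change over time and to depend on $H$. The value $q=1$ covers errors in levels that are the sum of a random walk and independent transitory noise. Only upper bounds on $q$ and $L$ are needed.

For a sequence $x$, let $x_t^-:=(x_{t-1},\ldots,x_{t-r})'$. Let $F_t$ be the matrix with rows $f_{t-1}',\ldots,f_{t-r}'$, and define $\widetilde F_t$ in the same way. Set $t_0:=2r+q$ if $r\ge1$, and $t_0:=0$ if $r=0$. The last assumption is void if $r=0$.

\begin{assumption}[Factors]\label{A4}
\leavevmode
\begin{enumerate}
\item $F_t$ and $\widetilde F_t$ are nonsingular for $r<t\le T$.
\item $\Pr(\lambda\in A)=0$ for each affine hyperplane $A\subset\R^r$.
\item $\tau>t_0$ almost surely. Moreover, $e_{r+1}^-=(e_r,\ldots,e_1)'$ is independent of $H$, and its characteristic function $\varphi$ is nonzero on a dense set.
\end{enumerate}
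\end{assumption}

The third part makes the initial outcome changes $W:=X_{r+1}^-$ a noisy measurement of the loadings.

A \emph{structure} is a choice of the constants and of the distribution of the latent variables that satisfies the maintained assumptions. A parameter is \emph{identified} if it takes the same value in every structure that generates the distribution of $Y$. Competing structures are not required to satisfy the relevance conditions stated below. Finally, let
\[
K:=r+\max\{q,L\}+1 .
\]
We call dates \emph{separated} if they lie in $\{t_0+1,\ldots,T\}$ and any two of them differ by at least $K$.

\medskip
\noindent\textbf{Remark 1}: Some restriction on treated outcomes is unavoidable. If $L\ge T$, one can declare that all units switch at $t_0+1$ and attribute any later trend to the treatment. Assumption \ref{A3} is substantive too: it allows selection on loadings and on gains, but not on past shocks.

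\section{Identification Analysis}\label{sec:id}

\subsection{Additive Fixed Effects}

We start with $r=0$ and settling effects. Then $X_t=b_t+\eta_t+e_t$, and $\eta_s\eta_t=0$ for separated $s$ and $t$. Let $c_{st}$ and $\kappa_{kst}$ denote the second and third central moments of $X$.

\begin{proposition}[Closed Form and Necessity]\label{prop:add}
Suppose Assumptions \ref{A1}--\ref{A3} hold with $r=0$ and effects settle. Let $\mathcal A:=\{t:\mu_t\ne0\}$.

(i) If $\mathcal A$ contains separated dates $s_1<s_2<s_3$, then $\delta_t$ and $b_t$ are identified for all $t$. For $\{j,k,l\}=\{1,2,3\}$, and for any $t$ and any $s\in\{s_1,s_3\}$ with $|t-s|\ge K$:
\[
\mu_{s_j}=-\frac{\kappa_{s_1s_2s_3}}{2c_{s_ks_l}},\qquad \mu_t=-\frac{c_{st}}{\mu_s}.
\]

(ii) For each nonempty set of dates that does not contain three separated ones, there are two structures that have this set as $\mathcal A$, generate the same distribution of $Y$, and have opposite effects $\delta$ and $-\delta$.
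\end{proposition}

Every $t$ is at distance at least $K$ from $s_1$ or from $s_3$, so the formulas give the whole path. The condition in (i) can be checked from the data, as it holds exactly when $\kappa_{kst}\neq0$ for some separated triple. If $L=0$ and all units switch by period $T$, the ATE of true switchers is $\E[\xi_\tau]=\delta_T$. It is then identified with neither PT across cohorts nor a homogeneity assumption.

\subsection{Interactive Fixed Effects and Evolving Treatment Effects}

In the general model, heterogeneous trends also generate covariances between distant outcome changes, and (\ref{eq:intro}) fails. For $t>t_0$ and $p\in\R^{1+r}$, define
\[
V_t:=(1,X_t^{-\prime})',\qquad R_t(p):=X_t-p'V_t .
\]
Let $\rho_t':=f_t'F_t^{-1}$ and $\theta_t:=(b_t-\rho_t'b_t^-,\ \rho_t')'$. The quasi-difference $R_t(\theta_t)$ removes the untreated time effects and factors. Define $\tth_t$ in the same way from $\widetilde b$ and $\widetilde f$, and let
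\[
u_t:=\E[R_t(\theta_t)\mid H]=\eta_t-\rho_t'\eta_t^-,\qquad v_t:=\E[R_t(\tth_t)\mid H].
\]
Since $\mu_t=0$ for $t\le t_0$, the effects follow from $\theta$ through the recursion
\begin{equation}\label{eq:rec}
\mu_t=\rho_t'\mu_t^-+\E[R_t(\theta_t)].
\end{equation}

The difficulty is that we do not know which units are untreated, so we cannot use them to estimate $\theta_t$. However, $u_s=0$ for a unit that has not switched by $s$, and $v_t=0$ for a unit that completed its transition before $t-r$. If $s<t$ are separated, every unit is of at least one of these two kinds. Hence
\begin{equation}\label{eq:key}
u_sv_t=0 .
\end{equation}
Let $\mathcal Z_{s,t}$ consist of the constant $1$ and of all $X_{k-j}$ such that $0\le j\le r$ and the three dates $s,t,k$ are separated. By (\ref{eq:key}) and Lemma \ref{lem} in the Appendix, $(p,\tp)=(\theta,\tth)$ solves the moment equalities
\begin{equation}\label{eq:mom}
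\E\big[R_s(p_s)\,R_t(\tp_t)\,Z\,e^{\ii w'W}\big]=0
\quad\text{for all separated } s<t,\ Z\in\mathcal Z_{s,t},\ w\in\R^r .
\end{equation}
These involve outcomes only. They are nonlinear in the parameters, and the main result shows that they have no false solution for the parameters we need.

We write $A\not\equiv0$ if $\Pr(A\ne0)>0$. If $r=0$, the exponential in (\ref{eq:mom}) equals one, conditioning on $\lambda$ is void, and affine functions are constants.

\begin{theorem}[DiD without Treatment Dates]\label{thm:main}
Suppose Assumptions \ref{A1}--\ref{A4} hold, together with one of the following conditions.

(a) Effects are known to settle, and there are separated dates $s_1<s_2<s_3$ with
\[
\E[u_{s_j}\mid\lambda]\not\equiv0,\qquad j=1,2,3 .
\]
In this case, impose $\tp=p$ in (\ref{eq:mom}) and let $\overline T:=T$.

(b) There are separated dates $s_1<s_2<s_3<s_4$ such that, for each nonzero affine function $h$,
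\[
\E[u_{s_1}h(\tl)\mid\lambda]\not\equiv0,\qquad
\E[v_{s_2}u_{s_3}\mid\lambda]\not\equiv0,\qquad
\E[v_{s_4}\mid\lambda]\not\equiv0 .
\]
In this case, let $\overline T:=s_4-K$.

Then every solution of (\ref{eq:mom}) satisfies $p_t=\theta_t$ for $t_0<t\le\overline T$. Consequently, $\delta_t$ is identified for all $t\le\overline T$. Moreover, no structure of the same model with fewer than $r$ factors generates the distribution of $Y$.
\end{theorem}

The relevance conditions take the place of the usual assumption that comparison groups exist. Condition (a) holds if $\mu_s\ne\rho_s'\mu_s^-$ at three separated dates, that is, if the path of average effects is not spanned by the factors in three windows. In (b), the three conditions require that some units have switched by $s_1$, that some switch between the windows at $s_2$ and $s_3$, and that some have not completed the switch by the window at $s_4$, each in a way that shows in outcomes. If $\tl=\lambda$, the first condition reduces to $\E[u_{s_1}\mid\lambda]\not\equiv0$. The horizon in (b) has a counterpart in DiD with observed dates, which also stops when no untreated units remain. The last statement of the theorem shows that $r$ is identified among structures that satisfy the relevance conditions.

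The idea of the proof is to use a true residual as an instrument for a candidate solution. Multiplying by $R_t(\tth_t)$ at a late date gives zero expected weight to every unit that switched much earlier. It thus creates a comparison group without revealing who belongs to it. Within that group, a false solution would make a product of two nonzero affine functions of $\lambda$ vanish, which is impossible.

\subsubsection{Illustration Example}

Let $r=L=0$, let $\tau$ be uniform on $\{1,\ldots,T\}$, and let $\xi_t=(\Delta+ct)D_t^*$ with $\Delta,c>0$. The effect grows with calendar time, as in the simulations of \citet{AGL2025}, and never settles. Here $\widetilde b_t=b_t+c$, and for $s<t$:
\[
\E[u_t]=\frac{\Delta+c(2t-1)}{T},\qquad
\E[v_su_t]=-\frac{2c^2(t-s)}{T},\qquad
\E[v_T]=\frac{\Delta+c(T-1)}{T}.
\]
With serially independent errors in levels we have $K=2$, and condition (b) holds with $s_4=T$ as soon as $T\ge7$. Thus $\delta_1,\ldots,\delta_{T-2}$ are identified, although $b$, $\widetilde b$ and all adoption dates are unknown.

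\subsection{ATE of True Switchers}

If shocks are fully independent of adoption, we can also recover the effects by true adoption date.

\begin{proposition}[True Dates and True Switchers]\label{prop:true}
Suppose the conditions of Theorem \ref{thm:main} hold. Assume also that $e$ is independent of $H$, that its characteristic function has no zeros, and that $\xi_\tau\ne0$ whenever $\tau\le T$. Let $T^*:=s_3-K$ in case (a) and $T^*:=s_4-K$ in case (b). Then the joint distribution of $(\min\{\tau,T^*+1\},\xi_1,\ldots,\xi_{T^*})$ is identified. In case (a) with $r=L=0$, the same holds with $T^*=T$.
\end{proposition}

In particular, the shares $\Pr(\tau=k)$, the effects $\E[\xi_t\mid\tau=k]$ for $k\le t\le T^*$, and the ATE of true switchers $\E[\xi_\tau\mid\tau\le T^*]$ are identified whenever the conditioning events have positive probability. The effect may depend on the true date in any way. The proof uses deconvolution, and the rates in Section \ref{sec:est} are claimed for $\delta_t$ only.

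\subsection{Unrestricted Serial Correlation}

In the additive model, finite memory can be replaced by other information on the shocks.

\begin{proposition}[Unrestricted Serial Correlation]\label{prop:serial}
Suppose Assumptions \ref{A1}--\ref{A2} hold with $r=0$ and effects settle. Replace Assumption \ref{A3} by the condition that $e$ has mean zero and is independent of $H$, and that $e$ and $\eta$ have finite third moments.

(i) Assume that all third moments of $e$ vanish, as for Gaussian shocks with any covariance matrix. If $\mu_t\neq0$ at four dates that are more than $L$ apart from each other, then $\mu$ is identified.

(ii) Assume instead that $L=0$, and that we also observe a comparison population whose outcome changes have arbitrary means and the same second and third central moments as $e$. Let $\Sigma_{st}$ and $\Gamma_{kst}$ be the second and third central moments of $X$ minus those of the comparison population. Then $\mu$ is identified if and only if $\operatorname{rank}\Sigma\ge2$. Whenever $s\ne t$ and the inverse exists,
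\begin{equation}\label{eq:two}
\begin{pmatrix}\mu_t\\ \mu_s\end{pmatrix}
=-\begin{pmatrix}\Sigma_{ss}&\Sigma_{st}\\ \Sigma_{st}&\Sigma_{tt}\end{pmatrix}^{-1}
\begin{pmatrix}\Gamma_{sst}\\ \Gamma_{stt}\end{pmatrix}.
\end{equation}
\end{proposition}

Part (ii) needs only two adoption dates. Consider the design of \citet{AGL2025}, in which a unit with recorded date $g$ truly switches at $g-1$ or at $g$. The rank condition holds exactly when nonzero effects start at both dates and $(\eta_{g-1},\eta_g)$ takes at least three values. Formula (\ref{eq:two}) then gives the anticipation effect and the treatment effect, whatever the mean trend of the comparison group. Effect heterogeneity is what makes identification possible here.

\section{Estimation of ATEs}\label{sec:est}

\subsection{Estimator and Confidence Set}

Let $\vartheta:=(p_t,\tp_t,m_t)_{t_0<t\le T}$, with $\tp=p$ if effects are assumed to settle and with $m_t:=0$ for $t\le t_0$. The true value $\vartheta_0:=(\theta_t,\tth_t,\mu_t)_{t_0<t\le T}$ is assumed to lie in a compact set $\Theta$. Write $\delta_t(\vartheta):=\sum_{s\le t}m_s$.

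For unit $i$, let $\psi_i(\vartheta)$ stack the real and imaginary parts of the integrands in (\ref{eq:mom}), viewed as functions of $w$, and the variables
\[
R_t(p_t)-m_t+p_t'(0,m_t^{-\prime})',\qquad t_0<t\le T,
\]
which encode (\ref{eq:rec}). Let $\|\psi_i\|^2$ be the sum of the squared components, integrated over $w\sim\mathcal N(0,I_r)$, as in \citet{B1982}. The integral amounts to weighting pairs of units by $\exp(-|W_i-W_j|^2/2)$. Define
\[
\widehat\vartheta\in\arg\min_{\vartheta\in\Theta}\Big\|\sum_{i=1}^n\psi_i(\vartheta)\Big\|,\qquad
\mathcal C_n:=\Big\{\vartheta\in\Theta:\Big\|\sum_{i=1}^n\psi_i(\vartheta)\Big\|^2\le k_\alpha\sum_{i=1}^n\|\psi_i(\vartheta)\|^2\Big\},
\]
where $k_\alpha$ is the $1-\alpha$ quantile of the $\chi^2_1$ distribution. The set inverts a test, in the manner of \citet{SW2000}. Neither construction requires knowledge of the dates $s_j$.

\begin{proposition}[Coverage and Rate]\label{prop:inf}
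Let $0<\alpha\le0.2$ and $B<\infty$.

(i) Over all structures that satisfy Assumptions \ref{A1}--\ref{A4} and $\E\|\psi_i(\vartheta_0)\|^4\le B(\E\|\psi_i(\vartheta_0)\|^2)^2<\infty$:
\[
\liminf_{n\to\infty}\ \inf\ \Pr(\vartheta_0\in\mathcal C_n)\ge1-\alpha .
\]

(ii) Under the conditions of Theorem \ref{thm:main}, and if $\E|X|^6<\infty$:
\[
\sup_{\vartheta\in\mathcal C_n\cup\{\widehat\vartheta\}}\ \max_{t\le\overline T}\,|\delta_t(\vartheta)-\delta_t|=O_{\Pr}(n^{-1/2}).
\]
\end{proposition}

Part (i) uses no relevance condition. It therefore covers the cases in which there is no effect, or all units switch at once.

\subsection{Small Effects}

The moments in (\ref{eq:intro}) are of second and third order in the effects, so small effects are harder to estimate than with observed dates. To quantify this, let $r=0$, let effects settle, and let $T\ge2K+1$. Fix a sufficiently large constant $B$ and take $\Theta=[-B,B]^{2T}$. For $\gamma\in(0,1]$, let $\mathcal P(\gamma)$ be the class of structures with $\max_t|b_t|\le B$, $\E|X|^6\le B$ and $\max_t|\mu_t|\le B\gamma$, and with $|\mu_t|\ge\gamma$ at three separated dates.

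\begin{proposition}[Minimax Rate]\label{prop:mm}
(i) For each $\varepsilon>0$ there is $C<\infty$ such that, whenever $n\gamma^6\ge C$:
\[
\sup_{\mathcal P(\gamma)}\Pr\Big(\sup_{\vartheta\in\mathcal C_n\cup\{\widehat\vartheta\}}\max_t|\delta_t(\vartheta)-\delta_t|>\frac{C}{\gamma\sqrt n}\Big)\le\varepsilon .
\]

(ii) Let $A\ge1$. Set $\varrho_n:=\gamma$ if $n\gamma^6\le A$, and $\varrho_n:=1/(\gamma\sqrt n)$ otherwise. There is $c>0$ such that, for all $n$, all $\gamma$ and every estimator $\widehat\delta_T$:
\[
\sup_{\mathcal P(\gamma)}\Pr\big(|\widehat\delta_T-\delta_T|\ge\varrho_n\big)\ge c .
\]
\end{proposition}

The estimator that always reports zero has error at most $TB\gamma$, so both lower bounds are attained. Above the threshold $\gamma\asymp n^{-1/6}$, the estimator $\widehat\vartheta$ achieves the optimal rate without knowledge of $\gamma$, and $\mathcal C_n$ shrinks at that rate. Below it, the proof shows that $\delta$ cannot be reliably distinguished from $-\delta$.

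\section{Specification Tests}\label{sec:test}

Consider a cohort with recorded date $g$. Let $\pi_t$ be its mean outcome change in period $t$ minus that of an untreated comparison cohort. A pre-trend $\pi_t\neq0$ contradicts at least one of the hypotheses
\[
H_0^{NA}:\ \mu_t=0\ \text{ for all }t<g,\qquad\qquad H_0^{PT}:\ \mu_t=\pi_t\ \text{ for all }t .
\]
These can now be tested one at a time. Let $\Pi_n$ be a confidence region for $\pi$ that has uniform asymptotic coverage $1-\alpha$ and shrinks to $\pi$, such as the usual Wald region.

\medskip
\noindent\textbf{1.} Reject $H_0^{NA}$ if no $\vartheta\in\mathcal C_n$ has $m_t=0$ for all $t<g$.

\medskip
\noindent\textbf{2.} Reject $H_0^{PT}$ if no $\vartheta\in\mathcal C_n$ has $m\in\Pi_n$.

\medskip
By Proposition \ref{prop:inf}(i), the first test has asymptotic size at most $\alpha$ whether or not PT holds. By the same result and a union bound, the second has asymptotic size at most $2\alpha$ whether or not units anticipate. Under the conditions of Proposition \ref{prop:inf}(ii), each test rejects with probability tending to one if its hypothesis fails at some $t\le\overline T$. No period needs to be designated as free of anticipation beyond the initial ones up to $t_0$.

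The set $\mathcal C_n$ is the same whatever the tests conclude, so reporting it involves no pre-test. An empty $\mathcal C_n$ rejects the model itself at level $\alpha$.

\section{Conclusion}\label{sec:con}

Misclassification and anticipation spread true adoption dates within a recorded cohort. This paper shows that the spread is itself a source of identification. Because each unit switches once, an untreated residual at an early date and a treated residual at a late date have a product with mean zero. The resulting moment equalities identify average effects under interactive fixed effects, with no treatment data and no comparison group, and they separate anticipation from violations of PT.

Two questions remain open. One is whether finite memory can be dropped in the presence of interactive effects. The other is what can be identified when the unobserved adoption date responds to past shocks.

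\section{Appendix}

\subsection{Appendix: Additional Quantities}

For $t>t_0$ and $d\in\R^{1+r}$, define
\[
\ell_t(d):=d'\big(1,(b_t^-+F_t\lambda)'\big)',\qquad
\widetilde\ell_t(d):=d'\big(1,(\widetilde b_t^-+\widetilde F_t\tl)'\big)' .
\]
If $d\ne0$, these are nonzero affine functions of $\lambda$ and $\tl$, by Assumption \ref{A4}.1. Assumption \ref{A4}.2 then gives
\begin{equation}\label{eq:nz}
d\ne0\quad\Longrightarrow\quad\ell_t(d)\ne0\ \text{ almost surely}.
\end{equation}
By Assumptions \ref{A1}--\ref{A3} and the definitions of $\theta_t$ and $\tth_t$:
\begin{align}
\E[d'V_t\mid H]&=\ell_t(d), & \E[R_t(p)\mid H]&=\ell_t(\theta_t-p) &&\text{on }\{\tau>t\},\label{eq:pre}\\
\E[d'V_t\mid H]&=\widetilde\ell_t(d), & \E[R_t(p)\mid H]&=\widetilde\ell_t(\tth_t-p) &&\text{on }\{\tau<t-r-L\}.\label{eq:post}
\end{align}
In particular, $u_t=0$ on the first event and $v_t=0$ on the second. Since $K>r+L$, it follows for separated $s<t$ that
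\begin{equation}\label{eq:sel}
v_t\ne0\ \Longrightarrow\ \tau>s,\qquad\qquad u_s\ne0\ \Longrightarrow\ \tau<t-r-L .
\end{equation}
This proves (\ref{eq:key}). If effects settle, then $\tth=\theta$, $v=u$ and $\widetilde\ell=\ell$.

\begin{lemma}[Factorization]\label{lem}
Let $t_1<\cdots<t_k$ be separated, with $k\le3$. Let $Z_j$ be an affine function of $(X_{t_j-r},\ldots,X_{t_j})$, and let $z_j:=\E[Z_j\mid H]$. Under Assumptions \ref{A1}--\ref{A4}:
\[
\E\big[Z_1\cdots Z_k\,e^{\ii w'W}\big]=\varphi(w)\,\E\big[z_1\cdots z_k\,e^{\ii w'(b_{r+1}^-+F_{r+1}\lambda)}\big].
\]
The left-hand side vanishes for all $w$ if and only if $\E[z_1\cdots z_k\mid\lambda]=0$ almost surely. The same holds for finite sums of such products.
\end{lemma}

\begin{proof}
Given $H$, each $X_t$ is a constant plus $e_t$. The index sets $\{1,\ldots,r\}$ and $\{t_j-r,\ldots,t_j\}$, $j\le k$, are ordered, and consecutive ones are more than $q$ apart by the definitions of $t_0$ and $K$. Applying Assumption \ref{A3} repeatedly shows that $W,Z_1,\ldots,Z_k$ are mutually independent given $H$. Moreover, $W=b_{r+1}^-+F_{r+1}\lambda+e_{r+1}^-$, with $e_{r+1}^-$ independent of $H$. This gives the identity.

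If the left-hand side vanishes for all $w$, then the expectation on the right vanishes on a dense set, and by continuity everywhere. As $F_{r+1}$ is nonsingular, the finite signed measure $\E[z_1\cdots z_k\,\mathbb I\{\lambda\in\cdot\}]$ has zero Fourier transform, and so it is zero. The converse is immediate, and the argument is linear in the product.
\end{proof}

Below, $\one_t$ denotes the $t$-th unit vector of $\R^T$.

\subsection{Appendix: Proofs}

\begin{proof}[Proof of Proposition \ref{prop:add}]
(i) By Lemma \ref{lem}, the central moments of $X$ at separated dates equal those of $\eta$. Any product of two $\eta$'s at separated dates is zero. Expanding therefore gives
\[
c_{st}=-\mu_s\mu_t,\qquad \kappa_{kst}=3\mu_k\mu_s\mu_t-\mu_k\mu_s\mu_t=2\mu_k\mu_s\mu_t .
\]
These identities hold in every structure. Since $\kappa_{s_1s_2s_3}\ne0$, every structure that generates the data has $\mu_{s_j}\ne0$ and satisfies the stated formulas. Finally, $b_t=\E X_t-\mu_t$.

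(ii) Let $\mathcal A_1$ consist of the dates in $\mathcal A$ below $\min\mathcal A+K$, and let $\mathcal A_2:=\mathcal A\setminus\mathcal A_1$. Each $\mathcal A_j$ lies within $K$ consecutive dates, for otherwise $\min\mathcal A$, $\min\mathcal A_2$ and $\max\mathcal A_2$ would be separated. Define a random vector $N_j$ as follows. If $\mathcal A_j$ is empty, $N_j:=0$. Otherwise, $N_j:=\sum_{t\in\mathcal A_j}\one_t$ if $L\ge q$, and $N_j:=\one_k$ with $k$ uniform on $\mathcal A_j$ if $L<q$.

Let $\overline N_j$ be a copy of $N_j$, let $I$ be uniform on $\{1,2\}$, and let $G\sim\mathcal N(0,I_T)$, all variables being independent. With $\nu:=\E N_1+\E N_2$, set $Y_0:=0$ and
\[
X:=G+N_I+\nu-\overline N_1-\overline N_2 .
\]
We can write $X=b+\eta+e$ in two ways:
\begin{align*}
b&=0, & \eta&=N_I, & e&=G+\nu-\overline N_1-\overline N_2,\\
b&=\nu, & \eta&=-\overline N_{3-I}, & e&=G+N_I-\overline N_I .
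\end{align*}
In both, let $\tau$ be the first date with $\eta_t\ne0$, or $\infty$ if there is none. Then $\eta_t=0$ for $t>\tau+L$, and $\eta$ determines $I$. Given $H$, the vector $e$ has mean zero. It equals $G$ if $L\ge q$. If $L<q$, it equals $G$ plus independent terms that are each supported on $K=q+1$ consecutive dates. Hence Assumption \ref{A3} holds. The first structure has $\mu=\nu/2$, the second has $\mu=-\nu/2$, and the support of $\nu$ is $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(p,\tp)$ solve (\ref{eq:mom}), and put $d_t:=\theta_t-p_t$ and $\widetilde d_t:=\tth_t-\tp_t$. By linearity, (\ref{eq:mom}) also holds when $Z$ is any affine function of $(X_{k-r},\ldots,X_k)$ with $s,t,k$ separated. In particular, we may take $Z=R_k(\tth_k)$, whose conditional mean given $H$ is $v_k$. All equalities between random variables below hold almost surely.

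\medskip
\noindent\textbf{Step 1 (propagation).} Let $s<t$ be separated and take $Z=1$. If $\widetilde d_t=0$, then Lemma \ref{lem}, (\ref{eq:sel}) and (\ref{eq:pre}) give
\begin{equation}\label{eq:back}
\ell_s(d_s)\,\E[v_t\mid\lambda]=0 .
\end{equation}
If $d_s=0$, then Lemma \ref{lem}, (\ref{eq:sel}) and (\ref{eq:post}) give
\begin{equation}\label{eq:forw}
\E\big[u_s\,\widetilde\ell_t(\widetilde d_t)\mid\lambda\big]=0 .
\end{equation}

\medskip
\noindent\textbf{Step 2 (case (a)).} Here $\widetilde d=d$. Write $M_j:=\E[u_{s_j}\mid\lambda]$. Use the pair $(s_1,s_2)$ with $Z=R_{s_3}(\theta_{s_3})$. By (\ref{eq:sel}), $u_{s_3}=v_{s_3}$ vanishes unless $\tau>s_2$, and on that event (\ref{eq:pre}) applies at both $s_1$ and $s_2$. Lemma \ref{lem} yields
\begin{equation}\label{eq:seed}
\ell_{s_1}(d_{s_1})\,\ell_{s_2}(d_{s_2})\,M_3=0 .
\end{equation}
Since $M_3\not\equiv0$, (\ref{eq:nz}) implies that $d_{s_1}=0$ or $d_{s_2}=0$.

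Now suppose that $d_{s_j}=0$ and that $t$ is separated from $s_j$. Using (\ref{eq:back}) if $t<s_j$ and (\ref{eq:forw}) if $t>s_j$, we get $\ell_t(d_t)M_j=0$, and hence $d_t=0$. This shows first that $d_{s_1}=d_{s_2}=d_{s_3}=0$. It then shows that $d_t=0$ for all $t>t_0$, because each such $t$ is separated from $s_1$ or from $s_3$.

\medskip
\noindent\textbf{Step 3 (case (b)).} Use the pair $(s_1,s_3)$ with $Z=R_{s_4}(\tth_{s_4})$. By (\ref{eq:sel}), $v_{s_4}$ vanishes unless $\tau>s_3$. Hence (\ref{eq:pre}) and Lemma \ref{lem} give
\[
\ell_{s_1}(d_{s_1})\,\ell_{s_3}(\theta_{s_3}-\tp_{s_3})\,\E[v_{s_4}\mid\lambda]=0 .
\]
By (\ref{eq:nz}), either $d_{s_1}=0$ or $\tp_{s_3}=\theta_{s_3}$. In the second case, $\E[R_{s_3}(\tp_{s_3})\mid H]=u_{s_3}$. Use the same pair with $Z=R_{s_2}(\tth_{s_2})$. Since $v_{s_2}$ vanishes unless $\tau>s_1$, we obtain
\[
\ell_{s_1}(d_{s_1})\,\E[v_{s_2}u_{s_3}\mid\lambda]=0 .
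\]
Thus $d_{s_1}=0$ in either case.

By (\ref{eq:forw}) and the first condition in (b), it follows that $\widetilde d_t=0$ for all $t\ge s_1+K$. In particular $\widetilde d_{s_4}=0$. By (\ref{eq:back}), (\ref{eq:nz}) and the third condition in (b), we conclude that $d_s=0$ for $t_0<s\le s_4-K$.

\medskip
\noindent\textbf{Step 4 (identification).} Take any other structure with $r$ factors that generates the same distribution of $Y$. Its coefficients solve (\ref{eq:mom}), so they agree with $\theta_t$ for $t_0<t\le\overline T$. Both structures satisfy (\ref{eq:rec}) and have $\mu_t=0$ for $t\le t_0$. Hence they have the same $\mu_t$ and $\delta_t$ for $t\le\overline T$.

Finally, suppose that a structure with fewer than $r$ factors generates the same distribution. Extend its coefficient vectors by zeros. They still solve (\ref{eq:mom}): the conditional independence in Lemma \ref{lem} uses only Assumption \ref{A3}, and (\ref{eq:key}) holds for that structure because its separation constant is smaller than $K$. By Steps 2 and 3, the last coordinate of $\rho_{s_1}$ is zero. Then $f_{s_1}$ is a linear combination of $f_{s_1-1},\ldots,f_{s_1-r+1}$, which contradicts the nonsingularity of $F_{s_1+1}$.
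\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:true}]
Let $s:=T^*+K$. By the proof of Theorem \ref{thm:main}, $\tth_s$ and $(\theta_t)_{t_0<t\le T^*}$ are identified. Write
\[
U:=(R_t(\theta_t))_{t_0<t\le T^*}=u+\epsilon,
\]
where $u:=(u_t)_{t_0<t\le T^*}$ and $\epsilon_t:=e_t-\rho_t'e_t^-$. By Lemma \ref{lem} and the relevance condition at $s$, there is a $w$ with $\E[R_s(\tth_s)e^{\ii w'W}]\ne0$. This is a property of the distribution of $Y$.

Given $H$, the three blocks $W$, $U$ and $R_s(\tth_s)$ are independent, and the distribution of $\epsilon$ does not depend on $H$. Moreover, $v_s\ne0$ implies $\tau>T^*$ and therefore $u=0$. Thus, for every $\omega$:
\[
\E\big[R_s(\tth_s)\,e^{\ii w'W}e^{\ii\omega'U}\big]=\E\big[R_s(\tth_s)\,e^{\ii w'W}\big]\ \E\big[e^{\ii\omega'\epsilon}\big].
\]
This identifies the characteristic function of $\epsilon$, which has no zeros because $\epsilon$ is linear in $e$. Since $u$ and $\epsilon$ are independent, $\E e^{\ii\omega'u}=\E e^{\ii\omega'U}/\E e^{\ii\omega'\epsilon}$ is identified as well.

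The recursion $\eta_t=u_t+\rho_t'\eta_t^-$, with $\eta_t=0$ for $t\le t_0$, expresses $(\xi_t)_{t\le T^*}$ as a known function of $u$. The date $\tau$ is the first $t$ with $\xi_t\ne0$. This proves the first claim.

In case (a) with $r=L=0$, apply the same argument to $U=R_t(\theta_t)$ for a single $t$, with $s\in\{s_1,s_3\}$ separated from $t$. This is valid because $\eta_s\ne0$ implies $\eta_t=0$. It identifies the distribution of each $\eta_t$. At most one coordinate of $\eta$ is nonzero, so these marginals determine the distribution of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:serial}]
Second and third central moments are additive over the independent vectors $e$ and $\eta$.

(i) As in the proof of Proposition \ref{prop:add}, $\kappa_{kst}=2\mu_k\mu_s\mu_t$ for dates that are more than $L$ apart. For the four given dates,
\[
\mu_{s_1}^3=\frac{\kappa_{s_1s_2s_3}\,\kappa_{s_1s_2s_4}\,\kappa_{s_1s_3s_4}}{2\kappa_{s_2s_3s_4}^2},
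\]
and symmetrically for the other three. Any $t$ is within distance $L$ of at most two of the four dates. If $k$ and $s$ are two of the remaining ones, then $\mu_t=\kappa_{kst}/(2\mu_k\mu_s)$.

(ii) Here $\Sigma$ and $\Gamma$ are the central moments of $\eta$. Let $\overline\eta:=\eta-\mu$. For $s\ne t$, the identity $\eta_s\eta_t=0$ reads
\[
\overline\eta_s\overline\eta_t=-\mu_t\overline\eta_s-\mu_s\overline\eta_t-\mu_s\mu_t .
\]
Multiplying by $\overline\eta_k$ and taking expectations gives
\begin{equation}\label{eq:lin}
\Gamma_{kst}=-\mu_t\Sigma_{ks}-\mu_s\Sigma_{kt}.
\end{equation}
The choices $k=s$ and $k=t$ yield (\ref{eq:two}). If $\operatorname{rank}\Sigma\ge2$, some principal $2\times2$ submatrix is nonsingular. This identifies $\mu_s$ for some $s$ with $\Sigma_{ss}>0$. Then (\ref{eq:lin}) with $k=s$ identifies $\mu_t$ for every other $t$.

If $\operatorname{rank}\Sigma\le1$, the support of $\eta$ lies on a line. It also lies in the union of the coordinate axes. If it lies in a single axis $s$, put $x:=\one_s$. Otherwise it contains points $a_1\one_s$ and $a_2\one_t$ with $s\ne t$ and $a_1a_2\ne0$. The line through these points meets the axes nowhere else, so they form the whole support, and we put $x:=a_1\one_s+a_2\one_t$. In both cases $\eta-x$ has at most one nonzero coordinate. Replace $(b,\eta)$ by $(b+x,\eta-x)$, keep $e$, and let $\tau$ be the date of the nonzero coordinate. This is a structure with the same observables and with $\mu-x$ in place of $\mu$.
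\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inf}]
(i) We use the following inequality of \citet{SB2003}. If $N_1,N_2,\ldots$ are independent standard normal variables, $a_j\ge0$ and $\sum_ja_j=1$, then
\begin{equation}\label{eq:SB}
\Pr\Big(\sum_ja_jN_j^2>x\Big)\le\Pr(N_1^2>x)\qquad\text{for all }x\ge1.54 .
\end{equation}
The case of infinitely many terms follows from the finite case by monotone convergence. Note that $k_\alpha>1.64$.

The variables $\psi_i:=\psi_i(\vartheta_0)$ are i.i.d.\ elements of a separable Hilbert space with mean zero. Coverage is trivial if they vanish, so we normalize $\E\|\psi_i\|^2=1$. Let $S_n:=n^{-1/2}\sum_i\psi_i$, and let $G$ be centered Gaussian with the covariance operator of $\psi_i$. Fix $\varepsilon\in(0,0.05)$ and a smooth function $h$ with
\[
\mathbb I\{x>k_\alpha-\varepsilon\}\le h(x)\le\mathbb I\{x>k_\alpha-2\varepsilon\}.
\]
The map $y\mapsto h(\|y\|^2)$ has a bounded third derivative. Replacing the $\psi_i$ one at a time by independent copies of $G$ and using Taylor's formula gives
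\[
\big|\E h(\|S_n\|^2)-\E h(\|G\|^2)\big|\le C_\varepsilon n^{-1/2}\big(\E\|\psi_i\|^3+\E\|G\|^3\big)\le C_\varepsilon n^{-1/2}\big(B^{3/4}+3^{3/4}\big).
\]
By Chebyshev's inequality, $k_\alpha n^{-1}\sum_i\|\psi_i\|^2<k_\alpha-\varepsilon$ has probability at most $k_\alpha^2B/(n\varepsilon^2)$. Applying (\ref{eq:SB}) to $\|G\|^2$, we obtain
\[
\Pr(\vartheta_0\notin\mathcal C_n)\le\Pr(N_1^2>k_\alpha-2\varepsilon)+o(1),
\]
uniformly over the structures. Letting $\varepsilon\to0$ proves (i).

\medskip
\noindent(ii) \textbf{Step 1 (sampling error).} Let $\Psi(\vartheta):=\E\psi_i(\vartheta)$, and let $\widehat\Psi$ be its sample analog. The function $\psi_i$ is a polynomial in $\vartheta$ whose coefficients have norm at most $C(1+|X_i|^3)$. Hence $\E\sup_\Theta\|\widehat\Psi-\Psi\|\le Cn^{-1/2}$ and $\E\sup_\Theta\|\psi_i\|^2\le C$. The second bound shows that $\sup_{\mathcal C_n}\|\widehat\Psi\|=O_{\Pr}(n^{-1/2})$. Also, $\|\widehat\Psi(\widehat\vartheta)\|\le\|\widehat\Psi(\vartheta_0)\|$. Therefore
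\begin{equation}\label{eq:samp}
\sup_{\vartheta\in\mathcal C_n\cup\{\widehat\vartheta\}}\|\Psi(\vartheta)\|=O_{\Pr}(n^{-1/2}),
\end{equation}
uniformly over structures with a common bound on $\E|X|^6$.

\medskip
\noindent\textbf{Step 2 (reduction).} In case (a), let $\vartheta_I:=\vartheta$. In case (b), let $\vartheta_I$ collect $(p_s,m_s)$ for $s\le\overline T$ and $\tp_t$ for $t\ge s_1+K$. Let $\Psi_I$ collect the components of $\Psi$ that involve only $\vartheta_I$. The components are continuous in $w$, so one of norm zero vanishes for all $w$. Steps 1--3 of the proof of Theorem \ref{thm:main} use only equalities in $\Psi_I$. Together with (\ref{eq:rec}), they show that $\vartheta_{0,I}$ is the only zero of $\Psi_I$.

We show below that the derivative of $\Psi_I$ at this zero is injective. Taylor's formula near the zero and compactness elsewhere then give $\|\Psi(\vartheta)\|\ge c|\vartheta_I-\vartheta_{0,I}|$ on $\Theta$ for some $c>0$. The claim then follows from (\ref{eq:samp}).

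\medskip
\noindent\textbf{Step 3 (injectivity).} Suppose that the derivative vanishes in a direction with components $(d_s,\widetilde d_t,\dot m_s)$. By Lemma \ref{lem} and (\ref{eq:pre})--(\ref{eq:sel}), for each pair $(s,t)$ in $\Psi_I$ and each admissible $Z$, with $z:=\E[Z\mid H]$:
\begin{equation}\label{eq:linz}
\E\Big[\big(\ell_s(d_s)\,v_t+u_s\,\widetilde\ell_t(\widetilde d_t)\big)z\ \Big|\ \lambda\Big]=0 .
\end{equation}
With $Z=1$, this gives (\ref{eq:back}) if $\widetilde d_t=0$, and (\ref{eq:forw}) if $d_s=0$. The propagation arguments in the proof of Theorem \ref{thm:main} thus apply unchanged. It suffices to show that $d_{s_1}=0$ or $d_{s_2}=0$ in case (a), and that $d_{s_1}=0$ in case (b).

In case (a), write $a_j:=\ell_{s_j}(d_{s_j})$. With $Z=1$, (\ref{eq:linz}) gives $a_jM_k+a_kM_j=0$ for $j\ne k$. Multiply each of these three equations by the remaining $M$, add the two that contain $a_1$, and subtract the third. This yields $a_1M_2M_3=0$. Since $a_2M_3=-a_3M_2$, we get
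\[
a_1a_2M_3^2=-a_3\,a_1M_2M_3=0 .
\]
This is (\ref{eq:seed}), so $d_{s_1}=0$ or $d_{s_2}=0$.

In case (b), we have $\theta_k\ne\tth_k$ for some $k\in\{s_2,s_3\}$. Otherwise $v_{s_2}u_{s_3}=u_{s_2}v_{s_3}=0$ by (\ref{eq:key}), contrary to (b). Apply (\ref{eq:linz}) to the pair $(s_1,s_4)$ with $Z=R_k(\tth_k)$, so that $z=v_k$. The second term vanishes by (\ref{eq:key}). The first term, by (\ref{eq:sel}) and (\ref{eq:pre}), gives
\[
\ell_{s_1}(d_{s_1})\,\ell_k(\theta_k-\tth_k)\,\E[v_{s_4}\mid\lambda]=0 .
\]
Hence $d_{s_1}=0$.

All $d_s$ and $\widetilde d_t$ are therefore zero. The remaining components of $\Psi_I$ then give $\dot m_t=\rho_t'\dot m_t^-$ for $t_0<t\le\overline T$, so $\dot m=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mm}]
(i) By (\ref{eq:samp}), there is a constant $C_1$ such that, for every structure in $\mathcal P(\gamma)$ and with probability at least $1-\varepsilon$, all $\vartheta\in\mathcal C_n\cup\{\widehat\vartheta\}$ satisfy $\|\Psi(\vartheta)\|\le\zeta:=C_1/\sqrt n$. Fix such a $\vartheta$ and put $x_t:=\E X_t-p_t$, so that $|x_t-m_t|\le\zeta$. Since $b_t-p_t=x_t-\mu_t$ and $\eta_s\eta_t=0$, the moments with $Z=1$ give
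\begin{equation}\label{eq:pair}
|x_sx_t-\mu_s\mu_t|\le\zeta\qquad\text{for all separated } s,t .
\end{equation}
Let $s_1<s_2<s_3$ be separated dates with $|\mu_{s_j}|\ge\gamma$, and let $y_j:=x_{s_j}/\mu_{s_j}$. The pair $(s_1,s_2)$ with $Z=X_{s_3}-b_{s_3}$ gives
\[
\big|\mu_{s_1}\mu_{s_2}\mu_{s_3}(y_1-1)(y_2-1)\big|\le(1+B)\zeta .
\]
If $n\gamma^6$ is large enough, then $(1+B)\zeta/\gamma^3<1$ and $h:=\zeta/\gamma^2\le1/4$.

By (\ref{eq:pair}), $|y_jy_k-1|\le h$ for $j\ne k$. Thus the $y_j$ have a common sign. They are not negative, since that would give $|(y_1-1)(y_2-1)|>1$. From $y_1^2=(y_1y_2)(y_1y_3)/(y_2y_3)$ and its analogs, we get $y_j=1+O(h)$, with $y_j\ge 1/2$.

For any $t$, choose $j\in\{1,3\}$ with $|t-s_j|\ge K$. By (\ref{eq:pair}), $|x_ty_j-\mu_t|\le\zeta/\gamma$. Hence
\[
|x_t-\mu_t|\le\frac{\zeta/\gamma+B\gamma|y_j-1|}{y_j}=O(\zeta/\gamma).
\]
Using $|x_t-m_t|\le\zeta$ and summing over $t$ proves (i).

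\medskip
\noindent(ii) We use moment matching for Gaussian mixtures, as in \citet{WY2020}. Let $\tau$ be uniform on $\{1,1+K,1+2K\}$, and let $e\sim\mathcal N(0,I_T)$ be independent of $\tau$. For $\gamma\le|a|\le2\gamma$, set $Y_0:=0$, $\eta:=3a\one_\tau$ and $b:=-\E\eta$. For large $B$ this structure belongs to $\mathcal P(\gamma)$. It has $\delta_T=3a$ and $X=aJ+e$, where $J:=3(\one_\tau-\E\one_\tau)$ satisfies $\E J=0$ and $|J|^2=6$.

The distribution $P_a$ of $X$ has density $\Lambda_a(x)=\E\exp(aJ'x-3a^2)$ with respect to $\Phi:=\mathcal N(0,I_T)$. Jensen's inequality gives $\Lambda_a\ge e^{-12}$. If $\overline J$ is an independent copy of $J$, then $\int\Lambda_{a_0}\Lambda_{a_1}d\Phi=\E\exp(a_0a_1J'\overline J)$. Expanding the exponential, and using $\E[J'\overline J]=0$ and $|J'\overline J|\le6$, we obtain
\[
\chi^2(P_{a_0},P_{a_1})\le e^{12}\int(\Lambda_{a_0}-\Lambda_{a_1})^2d\Phi\le e^{12}\sum_{k\ge2}\frac{6^k}{k!}\,(a_0^k-a_1^k)^2 .
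\]
Take $a_0=\gamma$. If $n\gamma^6\le A$, take $a_1=-\gamma$. The term $k=2$ vanishes, and the sum is at most $C\gamma^6\le CA/n$. If $n\gamma^6>A$, take $a_1=\gamma+\varrho_n$, which is at most $2\gamma$ because $n\gamma^4\ge1$. Then $|a_0^k-a_1^k|\le k(2\gamma)^{k-1}\varrho_n$, and the sum is at most $C\gamma^2\varrho_n^2=C/n$.

In both cases the Kullback--Leibler divergence between the two distributions of the sample is at most $n\chi^2\le C'$, where $C'$ depends only on $A$. Every test between them thus has an error probability of at least $e^{-C'}/4$ under one of the two \citep[Theorem 2.2]{T2009}. The two values of $\delta_T$ differ by at least $3\varrho_n$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Ahn and Kasahara(2026)]{AK2026} Ahn, Y. and H. Kasahara (2026). Event-study designs for discrete outcomes with latent transition heterogeneity. arXiv:2603.07914.

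\bibitem[Allman et al.(2009)]{AMR2009} Allman, E., C. Matias, and J. Rhodes (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Annals of Statistics} 37, 3099--3132.

\bibitem[Augustin et al.(2025)]{AGL2025} Augustin, C., D. Gutknecht, and C. Liu (2025). Staggered adoption DiD designs with misclassification and anticipation. arXiv:2507.20415.

\bibitem[Ball and Torous(1988)]{BT1988} Ball, C. and W. Torous (1988). Investigating security-price performance in the presence of event-date uncertainty. \emph{Journal of Financial Economics} 22, 123--153.

\bibitem[Bierens(1982)]{B1982} Bierens, H. (1982). Consistent model specification tests. \emph{Journal of Econometrics} 20, 105--134.

\bibitem[Callaway and Karami(2023)]{CK2023} Callaway, B. and S. Karami (2023). Treatment effects in interactive fixed effects models with a small number of time periods. \emph{Journal of Econometrics} 233, 184--208.

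\bibitem[Callaway and Sant'Anna(2021)]{CSA2021} Callaway, B. and P. Sant'Anna (2021). Difference-in-differences with multiple time periods. \emph{Journal of Econometrics} 225, 200--230.

\bibitem[de Chaisemartin and D'Haultf{\oe}uille(2020)]{CH2020} de Chaisemartin, C. and X. D'Haultf{\oe}uille (2020). Two-way fixed effects estimators with heterogeneous treatment effects. \emph{American Economic Review} 110, 2964--2996.

\bibitem[Denteh and K\'edagni(2022)]{DK2022} Denteh, A. and D. K\'edagni (2022). Misclassification in difference-in-differences models. arXiv:2207.11890.

\bibitem[Dong and Lewbel(2011)]{DL2011} Dong, Y. and A. Lewbel (2011). Nonparametric identification of a binary random factor in cross section data. \emph{Journal of Econometrics} 163, 163--171.

\bibitem[Fenaroli(2026)]{F2026} Fenaroli, G. (2026). A joint analysis of sensitivity to anticipation and parallel trends violations. arXiv:2603.00868.

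\bibitem[Gassiat et al.(2022)]{GLL2022} Gassiat, \'E., S. Le Corff, and L. Leh\'ericy (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Annals of Statistics} 50, 303--323.

\bibitem[Gong(2021)]{G2021} Gong, A. (2021). Bounds for treatment effects in the presence of anticipatory behavior. Working paper.

\bibitem[Holtz-Eakin et al.(1988)]{HNR1988} Holtz-Eakin, D., W. Newey, and H. Rosen (1988). Estimating vector autoregressions with panel data. \emph{Econometrica} 56, 1371--1395.

\bibitem[Hu and Shum(2012)]{HS2012} Hu, Y. and M. Shum (2012). Nonparametric identification of dynamic models with unobserved state variables. \emph{Journal of Econometrics} 171, 32--44.

\bibitem[Ishimaru(2026)]{I2026} Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

\bibitem[Joseph and Wolfson(1993)]{JW1993} Joseph, L. and D. Wolfson (1993). Maximum likelihood estimation in the multi-path change-point problem. \emph{Annals of the Institute of Statistical Mathematics} 45, 511--530.

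\bibitem[Kivva et al.(2023)]{KSK2023} Kivva, Y., S. Salehkaleybar, and N. Kiyavash (2023). A cross-moment approach for causal effect estimation. \emph{Advances in Neural Information Processing Systems} 36.

\bibitem[Malani and Reif(2015)]{MR2015} Malani, A. and J. Reif (2015). Interpreting pre-trends as anticipation: Impact on estimated treatment effects from tort reform. \emph{Journal of Public Economics} 124, 1--17.

\bibitem[Negi and Negi(2025)]{NN2025} Negi, A. and D. Negi (2025). Difference-in-differences with a misclassified treatment. \emph{Journal of Applied Econometrics} 40.

\bibitem[Rambachan and Roth(2023)]{RR2023} Rambachan, A. and J. Roth (2023). A more credible approach to parallel trends. \emph{Review of Economic Studies} 90, 2555--2591.

\bibitem[Stock and Wright(2000)]{SW2000} Stock, J. and J. Wright (2000). GMM with weak identification. \emph{Econometrica} 68, 1055--1096.

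\bibitem[Sz\'ekely and Bakirov(2003)]{SB2003} Sz\'ekely, G. and N. Bakirov (2003). Extremal probabilities for Gaussian quadratic forms. \emph{Probability Theory and Related Fields} 126, 184--202.

\bibitem[Tsybakov(2009)]{T2009} Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Vidal et al.(2005)]{VMS2005} Vidal, R., Y. Ma, and S. Sastry (2005). Generalized principal component analysis (GPCA). \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence} 27, 1945--1959.

\bibitem[Wu and Yang(2020)]{WY2020} Wu, Y. and P. Yang (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics} 48, 1981--2007.

\end{thebibliography}

\end{document}
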